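\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem*{thmF}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}

\title{Furstenberg towers without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the structure theorems of Furstenberg and Veech without any assumption of minimality or ergodicity. An extension of compact metric systems of a countable group has a residual set of relatively distal points if and only if, after an almost one-to-one modification, it is a countable tower of isometric and almost one-to-one extensions. This applies to every distal system and every distal extension. On the set of all points with a given orbit closure, a distal extension is an exact Furstenberg tower. For transitive H\"older skew products by $\mathrm{C}^2$-diffeomorphisms over hyperbolic systems this tower extends to the whole space, while a continuous skew product over the full shift shows that in general it does not. The main tool is a positive semidefinite kernel built from a minimal convex bundle of fiber measures.
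\end{abstract}

\maketitle

Let a countable group $G$ act on compact metric spaces $K$ and $L$. An extension $q\colon K\to L$ of these systems is \emph{distal} if $\inf_{g\in G}d(gx,gx')>0$ for any two distinct points $x,x'$ in a common fiber. Isometric extensions are distal, and for minimal systems H.~Furstenberg \cite{Fu} showed that there is essentially no other source of distality. In the relative form due to R.~Ellis \cite{El1}, his result reads as follows.

\begin{thmF}
For an extension $q\colon K\to L$ of minimal systems the following are equivalent.
\begin{enumerate}[(a)]
\item $q$ is distal.
\item $q$ is a countable tower of isometric extensions.
\end{enumerate}
\end{thmF}

W.~A.~Veech \cite{Ve} and Ellis \cite{El2} extended this to minimal systems with distal points, at the price of allowing almost one-to-one extensions. The proofs of both theorems depend on minimality, whether they use auxiliary topologies or relatively invariant measures (see \cite{dV}).

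N.~Edeko and H.~Kreidler \cite{EK1} began to remove this restriction. They treat an open extension as an action of the groupoid $G\ltimes L$ and, over a topologically ergodic base, characterize isometric extensions by an enveloping groupoid and by finitely generated invariant modules. This describes the individual steps of a tower, but not whether a tower exists. Without an irreducibility assumption, even the appropriate notion of relative discrete spectrum is described as missing in \cite{AHK}.

In this article we prove the structure theorem itself, for arbitrary extensions. It cannot hold verbatim: Example \ref{ex:shift} is an open distal extension of transitive systems which has no nontrivial isometric intermediate factor. We show that almost one-to-one modifications are all that is needed to repair this.

Call $x\in K$ \emph{distal over $L$} if no other point $x'$ of its fiber and of its orbit closure admits a sequence $(g_n)$ with $g_nq(x)\to q(x)$ and $d(g_nx,g_nx')\to0$. All points of a distal extension have this property, and for minimal $K$ it is the usual notion of a relatively distal point. An \emph{AI-tower} over $L$ starts with a subsystem of $L\times T$, where $G$ acts trivially on $T$. It continues, for countably many steps, with open isometric extensions, almost one-to-one extensions and inverse limits.

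\begin{thmA}
For an arbitrary extension $q\colon K\to L$ the following are equivalent.
\begin{enumerate}[(a)]
\item The points which are distal over $L$ form a residual subset of $K$.
\item There is an almost one-to-one extension $K'\to K$ such that $K'\to L$ is an AI-tower.
\end{enumerate}
\end{thmA}

Neither system has to be transitive or topologically ergodic, and $q$ need not be open. Taking for $L$ a point, we find that every distal system is an almost one-to-one factor of an AI-tower. The isometric steps can be chosen to be skew products by finite-dimensional unitary cocycles.

Theorem A leaves a meager exceptional set. For distal extensions there is also a statement about every single orbit. Write $K^{\tr}$ for the set of points with dense orbit.

\begin{thmB}
For an extension $q\colon K\to L$ with $K^{\tr}\neq\emptyset$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every point of $K^{\tr}$ is distal over $L$.
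\item $K^{\tr}=q^{-1}(L^{\tr})$, and $K^{\tr}\to L^{\tr}$ is a countable tower of open isometric extensions.
\end{enumerate}
\end{thmB}

For minimal $K$ this is exactly the Furstenberg--Ellis theorem. For a general distal extension it applies to each orbit closure, so that $K$ is partitioned into invariant $G_\delta$-sets each of which is an exact tower. Over a hyperbolic base, regularity forces the tower to extend to all points.

\begin{thmC}
A topologically transitive H\"older skew product by $\mathrm{C}^2$-diffeomorphisms over an Anosov diffeomorphism or a subshift of finite type is a distal extension if and only if it is a countable tower of open isometric extensions. This fails for continuous skew products.
\end{thmC}

Several ideas in the proofs have a history. Minimal convex bundles of fiber measures come from Glasner \cite{Gl1}. Measuring the distance of two points by the symmetric difference of the sections of an invariant set goes back to McMahon \cite{Mc} and, in Hilbert space form, to Keynes and Robertson \cite{KR}. Generic eigenfunctions of transitive systems are studied in \cite{KR,HY}, and the first step of our towers is a topological ergodic decomposition in the spirit of \cite{Gl2}. The measure theoretic counterpart of Theorem A is due to Zimmer \cite{Zi}. Closest to Theorem C is the work of Sadovskaya \cite{Sa} on invariant metrics for bounded diffeomorphism cocycles.

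What makes the argument work here is that a minimal convex bundle can be chosen for the whole extension at once, and that at distal points McMahon's distance does not depend on the measure chosen from it. Thus we need neither a minimal base nor a relatively invariant measure. We do not use the classical structure theorems.

\medskip
\textbf{Organization of the article.} Section \ref{sec:distal} collects the basic facts on distal points. In Section \ref{sec:kernel} we construct the invariant kernel on which everything rests, and in Section \ref{sec:unitary} we extract a finite-dimensional intermediate extension from it. Theorems A and B are proved in Sections \ref{sec:structure} and \ref{sec:transitive}. Section \ref{sec:applications} contains Theorem C and the counterexample.

\medskip
\textbf{Terminology and Notation.} Throughout, $G$ is a countable discrete group. A \emph{system} is a nonempty compact metrizable space on which $G$ acts by homeomorphisms, and $d$ always denotes a compatible metric. An \emph{extension} $q\colon K\to L$ is a continuous equivariant surjection of systems. For $E\subset K$ we put $E_l=E\cap q^{-1}(l)$ and $E\times_LE=\{(x,x')\in E\times E\mid q(x)=q(x')\}$. We write $\mathrm{P}(K)$ for the probability measures on $K$ and $\mathscr{C}(K)$ for the nonempty closed subsets of $K$ with the Hausdorff metric.

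A property is \emph{generic} if it holds on a residual set. Every residual set contains an invariant dense $G_\delta$-set, and every Baire measurable map into a separable metric space has a continuous restriction to such a set \cite[Theorem 8.38]{Ke}.

An extension is \emph{isometric} if there is a continuous invariant function on $K\times_LK$ which is a metric on every fiber. It is \emph{semi-open} if images of nonempty open sets have nonempty interior; then preimages of residual sets are residual. It is \emph{almost one-to-one} if the points $x$ with $q^{-1}(q(x))=\{x\}$ are dense. In that case $q$ is semi-open, restricts to a homeomorphism between residual sets, and maps no proper closed set onto $L$. Compositions and countable inverse limits of almost one-to-one extensions are almost one-to-one. So is the projection from the closure of the graph of a continuous map which is defined on a dense subset of $L$ and takes values in a compact metric space.

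\section{Isotropy semigroups and distal points}\label{sec:distal}

The Stone--\v{C}ech compactification $\beta G$ is a semigroup with continuous right multiplications. It acts on every system by $px=\lim_{g\to p}gx$, and extensions commute with this action. The map $p\mapsto px$ is continuous with image $\ol{Gx}$. We repeatedly use that every nonempty closed subsemigroup of $\beta G$ contains an idempotent \cite[Theorem 2.5]{HS}.

\begin{definition}
Let $q\colon K\to L$ be an extension and $l\in L$. The \emph{isotropy semigroup} of $l$ is $S_l=\{p\in\beta G\mid pl=l\}$. A point $x\in K_l$ is \emph{distal over $L$} if $ux=x$ for every idempotent $u\in S_l$.
\end{definition}

The semigroup $S_l$ is closed and acts on $K_l$, with $S_lx=\ol{Gx}\cap K_l$. It takes the place of the isotropy groups of the enveloping groupoid in \cite{EK1}. Since $S_{gl}=gS_lg^{-1}$, the points which are distal over $L$ form an invariant set. Part (ii) of the next lemma shows that the definition agrees with the one in the introduction.

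\begin{lemma}\label{lem:distal}
Let $q\colon K\to L$ be an extension and $x\in K_l$.
\begin{enumerate}[(i)]
\item If $x$ is distal over $L$, $x'\in\ol{Gx}$ and $l\in\ol{Gq(x')}$, then $x\in\ol{Gx'}$.
\item The point $x$ is distal over $L$ if and only if $x'\in S_lx$, $p\in S_l$ and $px=px'$ imply $x'=x$.
\item If all points of $K_l$ are distal over $L$, then every $p\in S_l$ acts bijectively on $K_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x'=px$ and $l=p'q(x')$. Then $p'p\in S_l$, and the closed subsemigroup $S_lp'p$ contains an idempotent $u$. Hence $x=ux\in\beta G\,x'$.

(ii) If $u\in S_l$ is an idempotent with $ux\neq x$, then $x'=ux$ and $p=u$ violate the condition. Conversely, let $x$ be distal over $L$, $x'\in S_lx$ and $px=px'$. By (i) we have $x\in S_lpx$, and so $x'\in S_lpx$. Therefore the closed subsemigroup $\{r\in S_l\mid rx=rx'=x'\}$ is nonempty. For an idempotent $u$ in it we get $x=ux=x'$.

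(iii) For $p\in S_l$ the semigroup $S_lp$ contains an idempotent, which acts as the identity. So the image of $S_l$ in $K_l^{K_l}$ is a monoid in which every element has a left inverse, and hence a group.
\end{proof}

The following property is the substitute for minimality. We shall see that it can always be arranged in the situation of Theorem A.

\begin{definition}
An extension $q\colon K\to L$ is \emph{relatively minimal} if no proper closed invariant subset of $K$ is mapped onto $L$.
\end{definition}

\begin{lemma}\label{lem:category}
Let $q\colon K\to L$ be relatively minimal. Then $q$ is semi-open. If $E\subset K$ is residual, then $E_l$ is dense in $K_l$ for generic $l\in L$.
\end{lemma}

\begin{proof}
Let $O\subset K$ be nonempty and open. The open set $L\setminus q(K\setminus GO)$ is nonempty and is covered by the sets $gq(\ol O)$, $g\in G$. By Baire's theorem $q(\ol O)$ has nonempty interior. Thus $q$ is semi-open.

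Now let $A\subset K$ be closed and nowhere dense, and let $B$ belong to a countable base of $K$. By semi-openness the interior $V$ of $q(B\setminus A)$ satisfies $q(B)\subset\ol V$. So if $l\notin\partial V$ and $B_l\neq\emptyset$, then $B_l\not\subset A$. It follows that $A_l$ is nowhere dense in $K_l$ for generic $l$. Baire's theorem in $K_l$ finishes the proof.
\end{proof}

\section{Bundles of measures and invariant kernels}\label{sec:kernel}

In this section $q\colon K\to L$ is a relatively minimal extension and $(B_j)_{j\geq1}$ is a base of $K$. In general $q$ has no relatively invariant measure. We therefore work with a convex set of measures on each fiber.

\begin{proposition}\label{prop:bundle}
There are a closed invariant set $Q\subset\{(l,\mu)\in L\times\mathrm{P}(K)\mid\mu(K_l)=1\}$ with nonempty convex fibers $Q_l\subset\mathrm{P}(K)$, and an invariant dense $G_\delta$-set $L^{\reg}\supset L^{\tr}$, such that the following holds for every $l\in L^{\reg}$.
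\begin{enumerate}[(i)]
\item If an open set $B\subset K$ meets $K_l$, then $K_l\subset GB$. In particular $S_lx=K_l$ for all $x\in K_l$.
\item For every $\mu\in Q_l$ and every extreme point $\nu$ of $Q_l$ there is an idempotent $u\in S_l$ with $u\mu=\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an observation about an arbitrary extension $\pi\colon Z\to L$ and an open set $O\subset Z$. Put $A=\pi(Z\setminus GO)$ and
\[
Z[O]=(Z\setminus GO)\cup\pi^{-1}\big(\ol{L\setminus A}\big).
\]
This is a closed invariant set which is mapped onto $L$. If $Z[O]=Z$, then
\begin{equation}\label{eq:alt}
Z_l\subset GO\quad\text{or}\quad Z_l\cap GO=\emptyset\qquad\text{for every } l\notin\partial A.
\end{equation}
Indeed, the first alternative holds for $l\notin A$ and the second for $l$ in the interior of $A$. The set $\partial A$ is closed, invariant and nowhere dense, so it is disjoint from $L^{\tr}$.

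By relative minimality, \eqref{eq:alt} applies to $Z=K$ and $O=B_j$. Next, use Zorn's lemma to choose $Q$ minimal among the closed invariant subsets of $\{(l,\mu)\mid\mu(K_l)=1\}$ with nonempty convex fibers. Let $V$ run through a countable base of $L$ and $h$ through a countable dense subset of $\mathrm{C}(K,\R)$, and consider
\[
O_{V,h}=\{(l,\mu)\in Q\mid l\in V,\ \mu(h)>0\}.
\]
Each fiber of $Q\setminus GO_{V,h}$ is an intersection of $Q_l$ with half-spaces. Hence $Q[O_{V,h}]$ has convex fibers and equals $Q$, so \eqref{eq:alt} applies again. Let $L^{\reg}$ be the complement of all the countably many sets $\partial A$ which have occurred. Then (i) is clear.

Let $l\in L^{\reg}$ and $\mu\in Q_l$. We claim that $Q_l$ is the closed convex hull of the compact set $S_l\mu$. Otherwise there are $\mu'\in Q_l$ and one of the functions $h$ with $\mu'(h)>0>(p\mu)(h)$ for all $p\in S_l$. For every basic neighborhood $V$ of $l$ the set $O_{V,h}$ contains $(l,\mu')$. By \eqref{eq:alt} there is $g\in G$ with $gl\in V$ and $(g\mu)(h)>0$. As $V$ shrinks to $l$, a cluster point of these elements is some $p\in S_l$ with $(p\mu)(h)\geq0$, a contradiction.

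By Milman's theorem, $S_l\mu$ therefore contains every extreme point $\nu$ of $Q_l$. Apply this to $\frac12(\mu+\nu)$ in place of $\mu$. Elements of $\beta G$ act affinely and $\nu$ is extreme, so the closed subsemigroup $\{p\in S_l\mid p\mu=p\nu=\nu\}$ is nonempty. It contains an idempotent, which proves (ii).
\end{proof}

Let $D$ be the invariant set of those points of $q^{-1}(L^{\reg})$ which are distal over $L$. The next result is the heart of the article.

\begin{proposition}\label{prop:kernel}
There is an invariant, symmetric, lower semicontinuous function $\kappa\colon K\times_LK\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item For $l\in L^{\reg}$ the kernel $\kappa$ is positive semidefinite on $D_l$. Hence
\[
\rho(x,x')=\big(\kappa(x,x)+\kappa(x',x')-2\kappa(x,x')\big)^{1/2}
\]
is a pseudometric on $D_l$.
\item Let $E\subset D$ be an invariant set on which $x\mapsto\kappa(x,x)$ has a continuous restriction. Then $\kappa$ is continuous on $E\times_LE$, and every $E_l$ is totally bounded for $\rho$.
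\item If $l\in L^{\reg}$ and $\rho$ vanishes on a subset of $D_l$ which is dense in $K_l$, then $K_l$ is a singleton.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the invariant open sets
\[
W_j=\{(x,z)\in K\times_LK\mid gx,gz\in B_j\text{ for some }g\in G\}
\]
and their sections $W_j[x]=\{z\mid(x,z)\in W_j\}$. On the system of all triples $(x,x',\mu)$ with $x,x'\in K_l$ and $\mu\in Q_l$ for some $l$, define
\[
\Phi(x,x',\mu)=\sum_j2^{-j}\mu\big(W_j[x]\cap W_j[x']\big),\qquad
\Psi(x,x',\mu)=\sum_j2^{-j}\mu\big(W_j[x]\cup W_j[x']\big).
\]
Both functions are invariant, and both are affine in $\mu$. They are lower semicontinuous, because the indicator function of $W_j$ is the restriction of an increasing limit of continuous functions on $K\times K$. Since $Q$ is compact, the invariant functions
\[
\kappa(x,x')=\min_{\mu\in Q_{q(x)}}\Phi(x,x',\mu),\qquad\lambda(x,x')=\min_{\mu\in Q_{q(x)}}\Psi(x,x',\mu)
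\]
are lower semicontinuous on $K\times_LK$.

We claim that for $x,x'\in D_l$ the values $\Phi(x,x',\mu)$ and $\Psi(x,x',\mu)$ do not depend on $\mu\in Q_l$. Let $\mu\in Q_l$ and let $\nu$ be an extreme point of $Q_l$. The idempotent $u$ of Proposition \ref{prop:bundle}(ii) fixes $x$ and $x'$. So $(x,x',\nu)=u(x,x',\mu)$ lies in the orbit closure of $(x,x',\mu)$, and $\Phi(x,x',\nu)\leq\Phi(x,x',\mu)$. Thus every extreme point minimizes $\Phi(x,x',\cdot)$. The minimizers form a closed convex set, which is all of $Q_l$ by the Krein--Milman theorem. The same argument works for $\Psi$.

(i) Fix any $\mu\in Q_l$. By the claim, $\kappa$ is the Gram kernel of the vectors $(2^{-j/2}\mathbf{1}_{W_j[x]})_j$ in $\bigoplus_j\mathrm{L}^2(\mu)$, $x\in D_l$. In particular
\begin{equation}\label{eq:rho}
\rho(x,x')^2=\sum_j2^{-j}\mu\big(W_j[x]\mathbin{\triangle}W_j[x']\big).
\end{equation}

(ii) The claim also gives $\kappa(x,x')=\kappa(x,x)+\kappa(x',x')-\lambda(x,x')$ on $D\times_LD$. So $\kappa$ is upper semicontinuous, and hence continuous, on $E\times_LE$. Let $x\in E_l$ and $\varepsilon>0$. There is an open neighborhood $B$ of $x$ such that $\rho<\varepsilon$ on $(B\cap E)\times_L(B\cap E)$. By Proposition \ref{prop:bundle}(i), finitely many translates of $B$ cover $K_l$. Each of them meets $E_l$ in a set of $\rho$-diameter at most $\varepsilon$.

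(iii) Let $\rho$ vanish on a countable set $E'\subset D_l$ which is dense in $K_l$, and fix $\mu\in Q_l$. Suppose that $B_j$ meets $K_l$. Every $z\in K_l$ lies in a translate of $B_j$, and this translate contains a point of $E'$. Hence the sets $W_j[x]$, $x\in E'$, cover $K_l$. By \eqref{eq:rho} they agree up to null sets, so each has full measure.

Consequently there is one point $z\in K_l$ which lies in $W_j[x]$ for all $x\in E'$ and all $j$ with $B_j\cap K_l\neq\emptyset$. Fix $x\in E'$ and let $B_j$ shrink to $x$. We obtain $p\in S_l$ with $px=pz=x$. Since $z\in K_l=S_lx$, Lemma \ref{lem:distal}(ii) yields $z=x$. Thus $E'=\{z\}$ and $K_l=\{z\}$.
\end{proof}

\section{Unitary intermediate extensions}\label{sec:unitary}

The pseudometric $\rho$ is in general only defined on a residual set, and its covering numbers vary from fiber to fiber. In order to return to compact systems we cut it down to finite dimensions.

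\begin{definition}
An open extension $M\to L$ is \emph{unitary} if $M$ is a compact subset of $L\times\C^n$ on which $G$ acts by $g(l,v)=(gl,c(g,l)v)$ for a continuous cocycle $c\colon G\times L\to\mathrm{U}(n)$.
\end{definition}

A unitary extension is isometric. The polynomials in $v$ and $\bar v$ of bounded degree form finitely generated invariant $\mathrm{C}(L)$-submodules whose union is dense in $\mathrm{C}(M)$, in line with the characterization in \cite{EK1}.

\begin{proposition}\label{prop:step}
Let $q\colon K\to L$ be relatively minimal and not almost one-to-one, and suppose that the generic point of $K$ is distal over $L$. Then there are almost one-to-one extensions $K'\to K$ and $L'\to L$, a unitary extension $M\to L'$ and an extension $q'\colon K'\to M$ with the following properties.
\begin{enumerate}[(i)]
\item The two resulting maps $K'\to L$ coincide.
\item There is a Borel subset of $M$ whose preimage in $K'$ does not agree, modulo meager sets, with the preimage of any Borel subset of $L$.
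\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: A bundle of Hilbert spaces.} By Lemma \ref{lem:category} there are invariant dense $G_\delta$-sets $L^0\subset L^{\reg}$ and $E\subset D\cap q^{-1}(L^0)$ such that $x\mapsto\kappa(x,x)$ is continuous on $E$ and $E_l$ is dense in $K_l$ for all $l\in L^0$. We apply the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} to the sets $E\cap B_j$. It gives Baire measurable sections $s_k\colon L^0\to E$ of $q$ such that $\{s_k(l)\mid k\geq1\}$ is dense in $K_l$ for each $l\in L^0$. Shrinking $L^0$, and $E$ with it, we may assume that they are continuous.

For $l\in L^0$ let $H_l$ be the complex Hilbert space generated by vectors $a(x)$, $x\in E_l$, with $\langle a(x),a(x')\rangle=\kappa(x,x')$. By Proposition \ref{prop:kernel}(ii), the map $a$ is continuous on $E_l$ and has totally bounded image. Every $g\in G$ induces a unitary $U_{g,l}\colon H_l\to H_{gl}$ with $U_{g,l}a(x)=a(gx)$. The Gram--Schmidt process, applied to the vectors $a(s_k(l))$, identifies $H_l$ with a subspace of $\ell^2$ in such a way that $a$ and the matrix coefficients of $U_{g,l}$ are Borel.

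Let $\delta(l)$ be the diameter of $a(E_l)$. This is an invariant Borel function. As $q$ is semi-open and not almost one-to-one, the set of $l$ for which $K_l$ is not a singleton is nonmeager. By Proposition \ref{prop:kernel}(iii), so is $\{\delta>0\}$.

\emph{Step 2: An invariant subbundle of finite rank.} Let $\delta(l)>0$. Consider the rank one operators $\langle\cdot,v\rangle v$ with
\[
v=a(x)-a(x'),\qquad x,x'\in E_l,\qquad\|v\|>\delta(l)/2.
\]
They form a totally bounded set for the trace norm. Their closed convex hull $\mathcal{K}_l$ is therefore compact, and it consists of positive operators of trace at least $\delta(l)^2/4$. Let $T_l\neq0$ be the unique element of $\mathcal{K}_l$ of least Hilbert--Schmidt norm, and let
\[
P_l=\lim_{m\to\infty}\big(T_l/\|T_l\|\big)^m
\]
be the projection onto its top eigenspace. This projection has finite rank, and $U_{g,l}P_l=P_{gl}U_{g,l}$ by uniqueness. Since $P_lT_l\neq0$, it does not annihilate all of the vectors $v$. So $P_la$ is not constant on $E_l$.

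Every minimizing sequence in $\mathcal{K}_l$ converges to $T_l$. Such a sequence can be chosen in a Borel way from the countably many rational convex combinations which involve only the points $s_k(l)$. Hence $T_l$ and $P_l$ are Borel in $l$.

Choose $n$ such that the invariant set $A$ of all $l$ with $\delta(l)>0$ and $\operatorname{rank}P_l=n$ is nonmeager. For $l\in A$ choose a Borel orthonormal basis of $P_lH_l$. Let $f(x)\in\C^n$ be the coordinates of $P_la(x)$ for $x\in E_l$, and let $c(g,l)\in\mathrm{U}(n)$ be the matrix of $U_{g,l}\colon P_lH_l\to P_{gl}H_{gl}$. Over $L^0\setminus A$ put $f=0$ and $c=1$. Then $c$ is a Borel cocycle, $f$ is a Borel map into the closed unit ball $\mathbb{B}\subset\C^n$, and
\[
f(gx)=c(g,q(x))f(x)\qquad(x\in E,\ g\in G).
\]
The map $f$ is continuous on every $E_l$ and nonconstant for $l\in A$. Finally, $F(l)=\ol{f(E_l)}$ is the closure of $\{f(s_k(l))\mid k\geq1\}$. It is thus a Borel function of $l$, and $F(gl)=c(g,l)F(l)$.

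\emph{Step 3: Compactification.} Choose invariant dense $G_\delta$-sets $L^1\subset L^0$ and $E^1\subset E\cap q^{-1}(L^1)$ on which $F$, $f$ and all $c(g,\cdot)$ are continuous, and such that $E^1_l$ is dense in $K_l$ for $l\in L^1$. Let $L'$ be the closure of the image of
\[
\iota\colon L^1\to L\times\mathrm{U}(n)^G\times\mathscr{C}(\mathbb{B}),\qquad l\mapsto\big(l,(c(g,l))_g,F(l)\big).
\]
The action on $\iota(L^1)$ extends continuously to $L'$ by $h(l,(c_g)_g,F)=(hl,(c_{gh}c_h^{-1})_g,c_hF)$. The coordinates $c_g$ form a continuous cocycle on $L'$, and the coordinate $F$ is continuous. So $M=\{(l',v)\mid v\in F(l')\}$ is a unitary extension of $L'$.

Let $K'\subset K\times M$ be the closure of $\{(x,\iota(q(x)),f(x))\mid x\in E^1\}$, and let $q'$ be the projection to $M$. The extensions $K'\to K$ and $L'\to L$ are almost one-to-one, and (i) holds. The closed set $q'(K')$ contains all fibers of $M$ over $\iota(L^1)$. Their union is dense because $M\to L'$ is open, so $q'$ is surjective.

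Suppose that (ii) fails. Applying this to countably many balls in $\C^n$, we find a residual subset of $E$ on which $f(x)$ depends only on $q(x)$. By Lemma \ref{lem:category} and continuity on fibers, $f$ is then constant on $E_l$ for generic $l$. This is impossible since $A$ is nonmeager.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\begin{definition}\label{def:tower}
An \emph{AI-tower} over $L$ is an inverse system of extensions $(M^\alpha)_{\alpha\leq\eta}$, where $\eta\geq1$ is a countable ordinal and $M^0=L$, such that the following holds.
\begin{enumerate}[(i)]
\item $M^1$ is a subsystem of $L\times T$ for a system $T$ with trivial action, and $M^1\to L$ is the projection.
\item For $1\leq\alpha<\eta$ the extension $M^{\alpha+1}\to M^\alpha$ is almost one-to-one, or open and isometric.
\item $M^\gamma=\varprojlim_{\alpha<\gamma}M^\alpha$ for limit ordinals $\gamma\leq\eta$.
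\end{enumerate}
We also call the extension $M^\eta\to L$ an AI-tower.
\end{definition}

The first step is isometric as well, but need not be open. We can now prove Theorem A.

\begin{theorem}\label{thm:A}
For an extension $q\colon K\to L$ the following are equivalent.
\begin{enumerate}[(a)]
\item The generic point of $K$ is distal over $L$.
\item There is an almost one-to-one extension $K'\to K$ such that $K'\to L$ is an AI-tower.
\end{enumerate}
In this case the isometric extensions in Definition \ref{def:tower}(ii) can be chosen unitary.
\end{theorem}

The first step of the tower is provided by the following lemma.

\begin{lemma}\label{lem:first}
Suppose that (a) holds. Then there are an almost one-to-one extension $K^{(1)}\to K$ and a subsystem $L^{(1)}\subset L\times T$, with trivial action on $T$, such that $K^{(1)}\to L$ factors through a relatively minimal extension $K^{(1)}\to L^{(1)}$.
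\end{lemma}

\begin{proof}
Let $T=\mathscr{C}(K)$ with the trivial action. The invariant map $x\mapsto\ol{Gx}$ is Borel. Choose an invariant dense $G_\delta$-set $E$ on which it is continuous and which consists of points that are distal over $L$. Let $K^{(1)}\subset K\times T$ be the closure of $\{(x,\ol{Gx})\mid x\in E\}$, and let $L^{(1)}$ be its image in $L\times T$. Note that $z\in N$ for every $(z,N)\in K^{(1)}$.

Let $A\subset K^{(1)}$ be closed and invariant with image $L^{(1)}$, and let $x\in E$. Then $A$ contains a point $(z,\ol{Gx})$ with $q(z)=q(x)$. Since $z\in\ol{Gx}$, Lemma \ref{lem:distal}(i) gives $x\in\ol{Gz}$, and so $(x,\ol{Gx})\in A$. Hence $A=K^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(b)$\Rightarrow$(a). By transfinite induction the maps $K'=M^\eta\to M^\alpha$, $\alpha\geq1$, are semi-open. So for generic $x\in K'$ the images $x^\alpha\in M^\alpha$ have this property: whenever $M^{\alpha+1}\to M^\alpha$ is one of the almost one-to-one steps, $x^{\alpha+1}$ is the only point over $x^\alpha$.

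Let $u$ be an idempotent fixing $x^0$. We show by induction that $u$ fixes all $x^\alpha$. This is clear at limit ordinals and at almost one-to-one steps. At an isometric step with fiber metric $\varrho$, the points $y=x^{\alpha+1}$ and $uy$ lie in one fiber. Invariance and continuity give $\varrho(y,uy)=\varrho(uy,uuy)=0$. Thus $u$ fixes $x$, and hence its image in $K$. These images form a residual set.

(a)$\Rightarrow$(b). We construct compatible extensions $q_\alpha\colon K^{(\alpha)}\to L^{(\alpha)}$ for countable ordinals $\alpha\geq1$, such that $K^{(\alpha)}\to K^{(1)}$ is almost one-to-one. We start with Lemma \ref{lem:first} and take inverse limits at limit ordinals.

Any such $q_\alpha$ is relatively minimal. Indeed, a closed invariant set with image $L^{(\alpha)}$ is mapped onto $L^{(1)}$, hence onto $K^{(1)}$, and is therefore all of $K^{(\alpha)}$. Moreover, the generic point of $K^{(\alpha)}$ is distal over $L^{(\alpha)}$. For it is the only point above some $x\in K$ which is distal over $L$, and an idempotent fixing its image in $L^{(\alpha)}$ fixes $q(x)$ and thus $x$.

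If $q_\alpha$ is not almost one-to-one, we apply Proposition \ref{prop:step} and put $K^{(\alpha+1)}=K'$ and $L^{(\alpha+1)}=M$. Then $L^{(\alpha+1)}\to L^{(\alpha)}$ is the composition of a unitary and an almost one-to-one extension. If $q_\alpha$ is almost one-to-one, we stop. In that case $K^{(\alpha)}\to L^{(\alpha)}\to L$ is the required tower.

It remains to show that we stop at a countable ordinal. Suppose not. Let $\mathcal{B}$ be the complete Boolean algebra of Borel subsets of $K$ modulo meager sets. It satisfies the countable chain condition, and we identify it with the corresponding algebra of each $K^{(\alpha)}$. The preimages of Borel subsets of $L^{(\alpha)}$ form a $\sigma$-subalgebra $\mathcal{B}_\alpha$, which is a complete subalgebra by the chain condition. These algebras increase, and $\mathcal{B}_{\alpha+1}\neq\mathcal{B}_\alpha$ by Proposition \ref{prop:step}(ii).

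Let $(B_j)$ be a countable base of $K$ and let $b_j(\alpha)$ be the least element of $\mathcal{B}_\alpha$ above $B_j$. For each $j$ this is a decreasing function of $\alpha<\omega_1$, so it is eventually constant. Choose $\alpha$ with $b_j(\alpha+1)=b_j(\alpha)$ for all $j$. Every $b\in\mathcal{B}_{\alpha+1}$ is the supremum of the elements $b_j(\alpha+1)$ with $B_j\leq b$, and therefore lies in $\mathcal{B}_\alpha$. This is a contradiction.
\end{proof}

\begin{remark}
If $K$ has a dense orbit, we can take $E\subset K^{\tr}$ in Lemma \ref{lem:first}, and then the first step of the tower is trivial. In condition (a), ``generic'' cannot be weakened to ``dense'': the periodic points of the full shift are distal, but its transitive points are not.
\end{remark}

\section{Furstenberg towers on the transitive points}\label{sec:transitive}

The sets $K^{\tr}$ and $L^{\tr}$ are usually not compact, so it is convenient to describe towers by equivalence relations.

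\begin{definition}
Let $q\colon K\to L$ be an extension, $Y\subset L$ an invariant set and $X=q^{-1}(Y)$. A \emph{Furstenberg tower} for $X\to Y$ is a decreasing family $(R_\alpha)_{\alpha\leq\eta}$ of closed invariant equivalence relations on $X$, with $\eta$ countable, such that the following holds.
\begin{enumerate}[(i)]
\item $R_0=X\times_LX$, the relation $R_\eta$ is the diagonal, and $R_\gamma=\bigcap_{\alpha<\gamma}R_\alpha$ for limit ordinals $\gamma$.
\item For $\alpha<\eta$ there is a continuous invariant function $\rho_\alpha$ on $R_\alpha$ which is a pseudometric on each equivalence class and has zero set $R_{\alpha+1}$.
\end{enumerate}
\end{definition}

Thus $\rho_\alpha$ makes $X/R_{\alpha+1}\to X/R_\alpha$ an isometric extension. For $Y=L$ this is the classical notion. The following is Theorem B.

\begin{theorem}\label{thm:B}
For an extension $q\colon K\to L$ with $K^{\tr}\neq\emptyset$ the following are equivalent.
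\begin{enumerate}[(a)]
\item Every point of $K^{\tr}$ is distal over $L$.
\item $K^{\tr}=q^{-1}(L^{\tr})$, and $K^{\tr}\to L^{\tr}$ has a Furstenberg tower.
\end{enumerate}
In this case the quotient maps $K^{\tr}\to K^{\tr}/R_\alpha$, and hence all steps of the tower, are open.
\end{theorem}

\begin{proof}
Put $X=K^{\tr}$.

(b)$\Rightarrow$(a). Let $x\in X_l$ and let $u\in S_l$ be an idempotent. Then $(x,ux)\in R_0$, and the orbit of this pair accumulates at $(ux,ux)\in X\times X$. So $(x,ux)\in R_\alpha$ implies $\rho_\alpha(x,ux)=0$. By induction $ux=x$.

(a)$\Rightarrow$(b). Lemma \ref{lem:distal}(i), applied to a point of $X$, gives $X=q^{-1}(L^{\tr})$. Let $R\subset X\times_LX$ be a closed invariant equivalence relation on $X$, with quotient map $\pi\colon X\to Z$.

A sequence in $X$ whose image converges in $L^{\tr}$ has a subsequence converging in $X$. It follows that $\pi$ is closed and has compact fibers, so $Z$ is separable and metrizable \cite[Theorem 4.4.15]{En}. Embedding $Z$ equivariantly into $([0,1]^{\mathbb{N}})^G$, we regard it as a dense invariant subspace of a system $\hat Z$. Let $\hat K$ be the closure of the graph of $\pi$ in $K\times\hat Z$, and identify $X$ with this graph.

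By the same remark on sequences, the preimage of $Z$ in $\hat K$ is exactly $X$. Every point of $X$ has a dense orbit in $\hat K$. Hence $\hat K\to\hat Z$ is relatively minimal and $Z\subset\hat Z^{\tr}\subset\hat Z^{\reg}$. If $x\in X$ and an idempotent $u$ fixes $\pi(x)$, then $ux\in\pi^{-1}(\pi(x))$. So $u$ fixes $q(x)$, and therefore $x$. Thus all points of $X$ are distal over $\hat Z$.

We apply Proposition \ref{prop:kernel} to $\hat K\to\hat Z$ with $E=X$. The function $x\mapsto\kappa(x,x)$ is invariant and lower semicontinuous, and so it is constant on points with dense orbit. Consequently $\rho$ is a continuous invariant function on $R$ which is a pseudometric on each class. By Proposition \ref{prop:kernel}(iii), it vanishes identically only on classes which are singletons.

Unless $R$ is the diagonal, the zero set of $\rho$ is therefore a strictly smaller closed invariant equivalence relation. We iterate this, starting from $R_0$ and taking intersections at limit ordinals. Since $X\times X$ is second countable, the process reaches the diagonal at a countable ordinal.

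Finally we show that $\pi$ is open (compare \cite{EK2} for a minimal base). Otherwise there are a point $x\in X$ and an open neighborhood $O$ of $x$ in $X$ such that $z=\pi(x)$ lies in the closure of the open set $Z\setminus\pi(\ol O)$. The orbit of $z$ is dense, so there are $g_n\in G$ with $g_nz\to z$ and $g_nz\notin\pi(\ol O)$. A cluster point $p\in S_z$ of $(g_n)$ maps $\pi^{-1}(z)$ into $\pi^{-1}(z)\setminus O$. This contradicts Lemma \ref{lem:distal}(iii).
\end{proof}

\begin{remark}
Theorem \ref{thm:B} holds for arbitrary acting groups, and in particular for flows. To see this, pass to a countable subgroup whose image in the homeomorphism group of $K$ is dense in the image of the whole group. This changes neither the orbit closures nor the distal points, as defined in the introduction. The relations $R_\alpha$ and the functions $\rho_\alpha$ are then invariant under the whole group by continuity.
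\end{remark}

\section{Applications to skew products over hyperbolic systems}\label{sec:applications}

In this section $G=\Z$. Let $\psi\colon L\to L$ be a transitive Anosov diffeomorphism or an infinite irreducible subshift of finite type, and let $N$ be a closed connected Riemannian manifold. Let $l\mapsto f_l\in\operatorname{Diff}^2(N)$ be continuous for the $\mathrm{C}^2$-topology and H\"older continuous for the uniform distance $d_\infty$. On $K=L\times N$ we consider
\[
\varphi(l,z)=(\psi(l),f_l(z)),\qquad\text{and we write}\quad\varphi^n(l,z)=(\psi^n(l),f^n_l(z)).
\]

\begin{theorem}\label{thm:C}
Suppose that $\varphi$ has a dense orbit. Then $K\to L$ is distal if and only if it has a Furstenberg tower. In this case the steps of the tower can be chosen open.
\end{theorem}

We first show that distality yields holonomies. The passage from growth estimates to holonomies is standard (see \cite{AV,Sa}).

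\begin{lemma}\label{lem:holonomy}
Suppose that $K\to L$ is distal. For $l'\in W^s_{\loc}(l)$ there are homeomorphisms $h^s_{l,l'}\colon K_l\to K_{l'}$ with inverses $h^s_{l',l}$, depending continuously on $(l,l')$, such that $x$ and $h^s_{l,l'}(x)$ are forward asymptotic for every $x\in K_l$. Likewise there are $h^u_{l,l'}$ for $l'\in W^u_{\loc}(l)$, with backward asymptotic orbits.
\end{lemma}

\begin{proof}
We use two known results. By \cite{Sc}, the limit of $\frac1n\max_{(l,z)}\log\|D_zf_l^n\|$ is the supremum of the top Lyapunov exponents along the fibers over all ergodic $\varphi$-invariant measures. By Ruelle's stable manifold theorem for $\mathrm{C}^2$-cocycles \cite[Theorem 5.1]{Ru}, a negative exponent along the fibers produces two distinct forward asymptotic points in one fiber. Apply both to $\varphi$ and $\varphi^{-1}$. Distality shows that all exponents along the fibers vanish, and hence for every $\varepsilon>0$
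\[
\operatorname{Lip}(f^n_l)\leq C_\varepsilon e^{\varepsilon|n|}\qquad(l\in L,\ n\in\Z).
\]

Let $\theta$ be the H\"older exponent and let $\tau<1$ be the contraction rate on local stable sets. For $l'\in W^s_{\loc}(l)$ the maps $h_n=(f^n_{l'})^{-1}\circ f^n_l$ satisfy
\[
d_\infty(h_{n+1},h_n)\leq\operatorname{Lip}\big((f^{n+1}_{l'})^{-1}\big)\,d_\infty\big(f_{\psi^n(l)},f_{\psi^n(l')}\big)\leq C\,e^{\varepsilon n}\tau^{\theta n}\,d(l,l')^\theta.
\]
For small $\varepsilon$ this is summable. So $h_n$ converges, uniformly in all variables, to a map $h^s_{l,l'}$ with $d_\infty(h^s_{l,l'},\mathrm{id})\leq C'd(l,l')^\theta$. Its inverse is $h^s_{l',l}$. The identity $f^n_{l'}\circ h^s_{l,l'}=h^s_{\psi^n(l),\psi^n(l')}\circ f^n_l$ gives asymptoticity. The unstable case is the same argument for $\varphi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that there is a Furstenberg tower, and let $x\neq x'$ lie in one fiber. Then $(x,x')\in R_\alpha\setminus R_{\alpha+1}$ for some $\alpha$. The function $\rho_\alpha$ is a positive constant on the orbit closure of this pair, so the orbit closure misses the diagonal.

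Conversely, let $K\to L$ be distal, and let $(R_\alpha)$ and $(\rho_\alpha)$ be given by Theorem \ref{thm:B}. We construct closed invariant equivalence relations $\bar R_\alpha\subset K\times_LK$ which are preserved by all holonomies and agree with $R_\alpha$ over $L^{\tr}$. We start with $\bar R_0=K\times_LK$ and take intersections at limit ordinals. Suppose that $\bar R_\alpha$ is given.

Let $L^+$ and $L^-$ be the residual sets of points with dense forward and dense backward orbit, respectively. They contain the local stable, respectively unstable, sets of their points. Let $l\in L^+$ and $l'\in W^s_{\loc}(l)$, and let $\xi\in R_\alpha$ lie over $l$. Choose $n_i\to\infty$ such that $\psi^{n_i}(l)\to l$ and $\varphi^{n_i}(\xi)$ converges. The limit belongs to $R_\alpha$, and it is also the limit of $\varphi^{n_i}(h^s_{l,l'}\xi)$. Hence
\begin{equation}\label{eq:hol}
\rho_\alpha(h^s_{l,l'}\xi)=\rho_\alpha(\xi).
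\end{equation}
The same holds for $h^u_{l,l'}$ if $l\in L^-$.

Let $V\subset L$ be a nonempty open set of small diameter and $l_0\in V\cap L^+\cap L^-$. For $l\in V$ the local product structure gives a point $w\in W^u_{\loc}(l_0)\cap W^s_{\loc}(l)$ which depends continuously on $l$. Put $h_l=h^s_{w,l}\circ h^u_{l_0,w}$. Then $(l,\xi)\mapsto h_l\xi$ identifies the product of $V$ and the part of $R_\alpha$ over $l_0$ homeomorphically with the part of $\bar R_\alpha$ over $V$. In particular, the part of $\bar R_\alpha$ over $L^+$ is dense in $\bar R_\alpha$.

If $l\in V\cap L^+$, then $w\in L^+\cap L^-$, and \eqref{eq:hol} gives $\rho_\alpha(h_l\xi)=\rho_\alpha(\xi)$. Thus the local formulas $\bar\rho_\alpha(h_l\xi)=\rho_\alpha(\xi)$ define continuous functions which agree with $\rho_\alpha$ on a dense set. They fit together to a continuous invariant extension $\bar\rho_\alpha$ of $\rho_\alpha$ to $\bar R_\alpha$, which is a pseudometric on each class. Being invariant and uniformly continuous, $\bar\rho_\alpha$ takes equal values at asymptotic pairs, so it is preserved by all holonomies. We let $\bar R_{\alpha+1}$ be its zero set.

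The relation $\bar R_\eta$ is the diagonal over $L^{\tr}$, and hence everywhere by the local trivializations. In these trivializations $K\to K/\bar R_\alpha$ is the product of $\mathrm{id}_V$ with $K_{l_0}\to K_{l_0}/R_\alpha$. The latter map is open by Theorem \ref{thm:B}.
\end{proof}

Our last example shows that H\"older continuity cannot be replaced by continuity in Theorem \ref{thm:C}. It also shows that the almost one-to-one extensions in Theorem \ref{thm:A} and the restriction to transitive points in Theorem \ref{thm:B} cannot be avoided. It uses a slowly varying transfer function, as in the work of Quas \cite{Qu}. Recall that an extension is \emph{equicontinuous} if for every $\varepsilon>0$ there is $\delta>0$ such that $\delta$-close points of a fiber stay $\varepsilon$-close for all times. Isometric extensions have this property.

\begin{example}\label{ex:shift}
Let $\psi$ be the shift on $L=\{0,1,2\}^{\Z}$, and let $L^*$ be the complement of the two constant sequences $0^\infty$ and $1^\infty$. On $\T^2=\R^2/\Z^2$ consider the flows
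\[
U_t(a,b)=(a,b+t\sin2\pi a),\qquad V_t(a,b)=(a+t\sin2\pi b,b).
\]
Put $r(l)=\sup\{r\geq0\mid l_{-r}=\dots=l_r\}$. For $l\in L^*$ let $J_l$ be $U_{\sqrt{r(l)}}$, $V_{\sqrt{r(l)}}$ or the identity, according as $l_0=0$, $1$ or $2$. Fix $\omega\in\T^2$ with dense multiples. Let $\sigma_l$ be the translation by $\omega$ if $l_0=2$, and the identity otherwise. Define
\[
f_l=J_{\psi(l)}\circ\sigma_l\circ J_l^{-1}\quad(l\in L^*),\qquad f_{0^\infty}=f_{1^\infty}=\mathrm{id}.
\]
The map $l\mapsto f_l$ is locally constant on $L^*$. At the two remaining points it is continuous for the $\mathrm{C}^\infty$-topology, since $|r(\psi(l))-r(l)|\leq1$ and $r(l)\to\infty$. Let $\varphi$ be the resulting skew product on $K=L\times\T^2$. The extension $K\to L$ is open.

\emph{The system is transitive.} Over $L^*$ it is conjugate to $(l,z)\mapsto(\psi(l),\sigma_l(z))$. That map is transitive, because any two words can be joined by a block of $2$'s of arbitrary length.

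\emph{The extension is distal.} Over $0^\infty$ and $1^\infty$ this is trivial. Over $L^*$, the iterates of a pair have the form $J(z),J(z+v)$, where $v\neq0$ is fixed and $J$ is one of the maps $U_t$, $V_t$. The map $U_t$ preserves the first coordinate, and it preserves the difference $v$ if $v_1=0$. The analogous statement holds for $V_t$. So the distances are bounded below.

\emph{There is no nontrivial equicontinuous intermediate factor.} Let $K\xrightarrow{\pi}M\to L$ be a factorization with $M\to L$ equicontinuous. Fix $l\in L^*$, points $z=(a,b)$ and $z'=(a,b')$, and $\delta>0$. Choose $l'\in L^*$ within distance $\delta$ of $l$ such that $J_{l'}=J_l$ and $J_{\psi^n(l')}=U_t$ for some $n$, with $t$ as large as we please. For this it suffices to place a long block of zeros far from the origin. Then there is an integer $k$ such that
\[
\varphi^n(l',J_l(y))=\big(\psi^n(l'),U_t(y+k\omega)\big)\qquad(y\in\T^2).
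\]
For large $t$ the function $t\sin(2\pi\,\cdot)$ has oscillation at least $1$ on every interval of length $\delta$. So there is $s\in[0,\delta]$ for which $U_t(z+k\omega)$ and $U_t(z'+(s,0)+k\omega)$ have the same second coordinate. These two points are $\delta$-close.

Letting $\delta\to0$, we see that $(l,J_l(z))$ and $(l,J_l(z'))$ are limits of pairs in a common fiber whose orbits come arbitrarily close. By equicontinuity they have the same image under $\pi$. Blocks of ones give the same conclusion when $z$ and $z'$ share their second coordinate. Hence $\pi$ is constant on each fiber over $L^*$, and by continuity on every fiber. Thus $M\to L$ is an isomorphism.
\end{example}

Together, Theorem \ref{thm:C} and Example \ref{ex:shift} prove Theorem C.

\end{document}
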